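# On the spiked Tracy–Widom$_\beta$ distributions for $\beta=1$ and $\beta=4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the limit law of the largest eigenvalue of a Gaussian or Wishart matrix with $r$ critical spikes. For complex matrices, Baik expressed this law through the second Painlevé transcendent. For real and quaternion matrices, such formulae have been available only for $r=1$. We obtain them for every $r$. In the real case, the square of the distribution function is an explicit $(r+2)\times(r+2)$ determinant of integrals of the Hastings–McLeod wave function. In the quaternion case, the distribution function is an explicit $2r\times2r$ Pfaffian. Following an idea of Grava, Its, Kapaev and Mezzadri, we solve the Bloemendal–Virág equation by means of gauge transformations of the Painlevé II Lax pair.

## 1. Introduction

Let $H$ be an $N\times N$ matrix from the Gaussian orthogonal ($\beta=1$), unitary ($\beta=2$) or symplectic ($\beta=4$) ensemble, with $\mathbb E|H_{12}|^2=1$. For $w\in\mathbb R^r$, the critically spiked ensemble of rank $r$ is
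$$H+\sqrt N\,\mathrm{diag}\big(1-w_1N^{-1/3},\dots,1-w_rN^{-1/3},0,\dots,0\big).$$
We are concerned with the limit law of its largest eigenvalue,
$$F_\beta(t;w)=\lim_{N\to\infty}\mathbb P\big(N^{1/6}(\lambda_{\max}-2\sqrt N)\le t\big).$$
This law governs the Baik–Ben Arous–Péché transition [2], in which outliers separate from the spectrum. It is symmetric in $w$, so we work in $\mathcal W=\{w_1<\dots<w_r\}$. Write $\partial_i=\partial/\partial w_i$ and
$$\mathcal A=\sum_i\Big(\frac2\beta\partial_i^2+(t-w_i^2)\partial_i\Big)+\sum_{i<j}\frac2{w_i-w_j}(\partial_i-\partial_j).$$

**Theorem 1.1** (Bloemendal and Virág [6])**.** *The limit exists, and critically spiked Wishart matrices have the same limit law. The function $F_\beta(t;w)$ is continuous in $w$ and tends to the Tracy–Widom function $F_\beta(t)$ as all $w_i\to+\infty$. It equals the probability that the diffusion in $\mathcal W$ with generator $\mathcal A/r$, started from $w$ at time $t$, never explodes to $-\infty$. It satisfies*
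$$(r\partial_t+\mathcal A)F=0.\tag{1.1}$$

For $\beta=2$ and all $r$, Baik [1] wrote $F_\beta(t;w)$ in terms of Painlevé II, extending the rank one formula of Baik and Rains [3]. For $\beta=4$ and $r=1$, this was done by Wang [20] at $w=0$ and by Bloemendal and Virág [5] for all $w$.

The real case, which is the main one in statistics, is harder. For $r=1$, Mo [16] found a contour integral of the square root of a $3\times3$ determinant, whose entries come from an auxiliary $4\times4$ linear system with Painlevé coefficients. Connecting (1.1) with Painlevé II at $\beta=1$ is left as an open question in [5], already for $r=1$. As far as we know, no Painlevé representation has been found for $r\ge2$ at either $\beta=1$ or $\beta=4$. We give one for both.

Let $u(t)$ be the Hastings–McLeod solution [12] of $u_{tt}=tu+2u^3$, with $u\sim\mathrm{Ai}(t)$ at $+\infty$. Put
$$\omega=u^4+tu^2-u_t^2,\qquad\varphi(y)=\frac{y^3}6-\frac{ty}2,$$
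so that $F_2(t)=\exp\int_t^\infty\omega$ by [18]. With $\sigma_1,\sigma_3$ the Pauli matrices, the Flaschka–Newell Lax pair is
$$p_y=Lp,\quad p_t=Bp,\qquad L=\begin{pmatrix}\varphi'-u^2&yu-u_t\\yu+u_t&u^2-\varphi'\end{pmatrix},\quad B=-\frac y2\sigma_3-u\sigma_1.\tag{1.2}$$
Primes denote $y$-derivatives. Note that $L^2=(\varphi'^2+\omega)I$.

The system has formal solutions $e^{\pm\varphi}Y_\pm$, where $(Y_+,Y_-)=I+O(1/y)$ is a power series in $1/y$. Let $\psi_+$ be the solution asymptotic to $e^\varphi Y_+$ on the rays $\arg y=\pm\pi/3$. Let $\psi_-$ be the solution asymptotic to $e^{-\varphi}Y_-$ on the rays $\arg y=\pm2\pi/3$. Their difference $\psi=\psi_--\psi_+$ decays at both ends of the real line (see Section 2).

Define row vectors $q_k$, polynomial in $y,t,u,u_t$, by
$$q_0=(0,1),\qquad q_{k+1}=\partial_tq_k+q_k(B+y/2).$$
Let $\rho(y)=\prod_i(w_i-y)^{-1/2}$, with principal branches. Let $\Gamma_+$ run from $\infty e^{-\pi i/3}$ to $\infty e^{\pi i/3}$, and $\Gamma_-$ from $\infty e^{-2\pi i/3}$ to $\infty e^{2\pi i/3}$, both avoiding $[w_1,\infty)$. With $w_0=-\infty$ and $w_{r+1}=+\infty$, set
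$$J_*(q)=\frac1{4\pi i}\Big(\int_{\Gamma_-}q\psi_-\rho\,dy-\int_{\Gamma_+}q\psi_+\rho\,dy\Big),\qquad J_j(q)=\int_{w_j}^{w_{j+1}}q\psi\,|\rho|\,dy.$$
Let $J$ be the column $(J_*,J_0,\dots,J_r)^T$.

**Theorem 1.2.** *For all $r\ge1$, $t\in\mathbb R$ and $w\in\mathcal W$,*
$$F_1(t;w)^2=(2\pi)^{-r/2}\,F_2(t)\,e^{\sum_i\varphi(w_i)}\,\det\big(J(q_0),\dots,J(q_{r+1})\big).\tag{1.3}$$

For the quaternion case, let $L(y,z)$ be obtained from the quadratic polynomial $L(y)$ by replacing $y^2$ with $yz$ and $y$ with $(y+z)/2$. Put
$$K(y,z)=\frac{I+(y-z)L(y,z)}{(y-z)^2},\qquad\mu=\frac12\int_t^\infty u,\qquad\ell=(-\sinh\mu,\ \cosh\mu),$$
$$A(y,z)=\det\big(\psi(y),K(y,z)\psi(z)\big),\qquad b_0(y)=\ell\,\psi(y).$$
Define $b_k$ and $c_{kl}=-c_{lk}$ by the formal expansions
$$2\det\big(\psi(y),K(y,z)Y_+(z)\big)=\sum_{k\ge1}b_k(y)z^{1-k},\qquad2\ell\,Y_+(z)=\sum_{k\ge1}c_{k0}z^{1-k},$$
$$4\det\big(Y_+(y),K(y,z)Y_+(z)\big)=\sum_{k,l\ge1}c_{kl}\,y^{1-k}z^{1-l}.$$

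**Theorem 1.3.** *For all $r\ge1$, $t\in\mathbb R$ and $w\in\mathcal W$,*
$$F_4\big(2^{-2/3}t;2^{-1/3}w\big)=\frac{F_2(t)^{1/2}\,e^{\sum_i\varphi(w_i)}}{\prod_{i<j}(w_i-w_j)}\ \mathrm{Pf}\begin{pmatrix}A(w_i,w_j)&b_l(w_i)\\-b_k(w_j)&c_{kl}\end{pmatrix},\tag{1.4}$$
*where $1\le i,j\le r$ and $0\le k,l\le r-1$.*

Neither formula involves an auxiliary differential equation or an undetermined constant. For $r=1$, (1.4) is the formula of [5].

Our starting point is the paper of Grava, Its, Kapaev and Mezzadri [11] on Rumanov's treatment [17] of $r=1$, $\beta=6$. They solve (1.1) by a gauge transformation of (1.2) that is polynomial in $y$, and they match the boundary conditions with the Hastings–McLeod Stokes data. For $\beta=1$ we attach such a transformation to each spike and fix its coefficients by requiring the periods $J$ to vanish. For $\beta=4$ a single gauge transformation serves for all $r$.

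**Remark 1.4.** Several other ideas are borrowed. The rows $q_k$ encode the operators in Baik's formula [1]. Lemma 3.1 is a Riemann bilinear relation for twisted periods (cf. [8]), and Lemma 6.1 is a period determinant of the kind studied by Varchenko [19]. The shapes of (1.3) and (1.4) were suggested by symplectic fermions [13], their relation to Painlevé equations [4], and the finite-size structures in [7, 21]. Section 5 refines the martingale argument of [5, 6].

**Remark 1.5.** Exact finite-size representations for correlated real Wishart matrices are studied in [22]. The Painlevé formulae of [15] concern a different deformation of $F_1(t)$, which comes from non-intersecting Brownian bridges.

## 2. Asymptotic analysis of the Painlevé II Lax pair

We use the following standard facts ([9]; see also [11, Section 7], where $(\psi_+,\psi)=\Psi_0^{(6)}$ and $(-\psi,\psi_-)=\Psi_0^{(3)}$). The solutions $\psi_\pm$ are entire in $y$ and analytic in $t$ near $\mathbb R$. Uniformly in closed subsectors, and locally uniformly in $t$,
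$$\begin{aligned}\psi_+&\sim e^\varphi Y_+,&|\arg y|&<5\pi/6;&\qquad\psi_-&\sim e^{-\varphi}Y_-,&|\arg(-y)|&<5\pi/6;\\ \psi&\sim e^{-\varphi}Y_-,&|\arg y|&<\pi/2;&\psi&\sim-e^\varphi Y_+,&|\arg(-y)|&<\pi/2.\end{aligned}\tag{2.1}$$
The coefficients of $Y_\pm$ are polynomials in $t,u,u_t$. Setting $u=u_t=0$ in them gives $(Y_+,Y_-)=I=(\mathbf e_1,\mathbf e_2)$.

We need estimates that are uniform as $t\to+\infty$. Fix $t_0$. For $t\ge t_0$ put
$$s=\sqrt{\max(t,1)},\qquad\Lambda=s^3/3.$$
We write $f\lesssim g$ if $|f|\le C(1+|t|+|w|+|y|)^Cg$, omitting variables that are not present. Constants $C,c>0$ may depend on $r$ and $t_0$. For example, $u,u_t,\mu\lesssim e^{-2\Lambda}$.

Let $C_+$ consist of the two rays $s+e^{\pm\pi i/3}\mathbb R_+$, and let $C_-=-C_+$, both oriented upwards. By (2.1) and Cauchy's formula,
$$\mathbf e_2+\int_{C_+}\frac{e^{\varphi(z)}\psi_+(z)}{z-y}\frac{dz}{2\pi i}=\begin{cases}e^\varphi\psi_-&\text{left of }C_+,\\e^\varphi\psi&\text{right of }C_+,\end{cases}$$
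$$\mathbf e_1-\int_{C_-}\frac{e^{-\varphi(z)}\psi_-(z)}{z-y}\frac{dz}{2\pi i}=\begin{cases}-e^{-\varphi}\psi&\text{left of }C_-,\\e^{-\varphi}\psi_+&\text{right of }C_-.\end{cases}$$

For $t\ge1$ we have $2\varphi(s+h)=-2\Lambda+sh^2+h^3/3$, and $\varphi$ is odd. Hence $\int_{C_\pm}|e^{\pm2\varphi}dz|\le Ce^{-2\Lambda}$, also after the contours are translated by at most $2/s$.

For large $t$, the two equations are therefore a contraction for the bounded functions $e^{\mp\varphi}\psi_\pm$ on $C_\pm$. Both integrals are $\lesssim e^{-2\Lambda}$ at distance at least $c/s$ from their contours. Substituting this back shows that the second component of the first integral is $\lesssim e^{-4\Lambda}$.

For a column $p=(p^1,p^2)^T$, write $\check p=(e^{-2\Lambda}p^1,p^2)^T$. We have obtained
$$\check\psi_--e^{-\varphi}\mathbf e_2\lesssim e^{-4\Lambda}|e^{-\varphi}|\ \text{ left of }C_+,\qquad\check\psi_+\lesssim e^{-2\Lambda}|e^\varphi|\ \text{ right of }C_-.\tag{2.2}$$
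The first bound also holds for $\check\psi$ to the right of $C_+$, and the second for $\check\psi$ to the left of $C_-$. By translating the contours, each region may be enlarged by $1/s$. For bounded $t$, all these bounds follow directly from (2.1).

For real $y$, introduce the weight
$$m(y)=e^{-\varphi(y)}\quad(y\ge-s),\qquad m(y)=e^{\varphi(y)-2\Lambda}\quad(y<-s).$$
For $t\ge1$ it increases up to $m(s)=e^\Lambda$ and then decreases, and $m(-s)=e^{-\Lambda}$. For $t_0\le t\le1$ the same holds up to constant factors. Using $\psi=\psi_--\psi_+$ on $[-s,s]$, we arrive at the following statement.

**Proposition 2.1.** *In the disc of radius $(1+|t|+|y|)^{-2}$ about a real point $y$,*
$$\check\psi\lesssim m(y),\qquad\text{and}\qquad\check\psi-e^{-\varphi}\mathbf e_2\lesssim e^{-c\Lambda}m(y)\quad\text{if }y\ge-\tfrac78s.$$

Nearly coinciding points will be handled by the next lemma.

**Lemma 2.2.** *Let $Q$ be a product of $d$ differences $y_i-y_j$, $i\ne j$. If $f$ is holomorphic and $|Qf|\le M$ in the closed polydisc of radius $\varepsilon$ about $y\in\mathbb C^k$, then $|f(y)|\le(k/\varepsilon)^dM$.*

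*Proof.* On the line $(y_j+jh)_j$, the function $Q$ is a polynomial in $h$ of degree $d$ with leading coefficient of modulus at least $1$. By Jensen's formula, the mean of $\log|Q|$ over $|h|=\varepsilon/k$ is at least $d\log(\varepsilon/k)$. Now use the subharmonicity of $\log|f|$. ∎

## 3. The gauge transformation for $\beta=1$

In this section we show that a square root of the right side of (1.3) solves (1.1). Put $n=r+2$, $\Pi=(J(q_0),\dots,J(q_{n-1}))$ and $W=\det\Pi$.

For a row $q$, write $\nabla_yq=q'+qL$ and $\nabla_tq=q_t+qB$. Then
$$(\nabla_yq)Y_\pm=(\partial_y\pm\varphi')(qY_\pm),\qquad(\nabla_tq)Y_\pm=(\partial_t\mp y/2)(qY_\pm).\tag{3.1}$$
Let $\mathcal V$ be the space of rows $q\in\mathbb C[y]^2$ with
$$qY_+=O(y^{-1}),\qquad qY_-=O(y^{n-1}).\tag{3.2}$$
Taking the polynomial part of $q\,(Y_+,Y_-)$ is a bijection of $\mathbb C[y]^2$, so $\dim\mathcal V=n$. By (3.1), $q_kY_+=O(y^{-1})$ and $q_kY_-=y^k+O(y^{k-1})$. Thus $q_0,\dots,q_{n-1}$ is a basis of $\mathcal V$.

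Each $J_j$ is one half of an integral over a loop around $(w_j,w_{j+1})$, the loop being open at infinity for $j=0,r$. This shows that $W$ is analytic on $\mathbb R\times\mathcal W$. It also extends $J$ to rational rows with poles at the $w_i$, the $J_j$ becoming Hadamard finite parts. We may differentiate under the integrals, and total derivatives integrate to zero:
$$J\big(\nabla_yq+q\rho'/\rho\big)=0.\tag{3.3}$$

Fix $i$, and put $a=w_i$ and $x=y-a$. Assume $W\ne0$, so that $J:\mathcal V\to\mathbb C^n$ is bijective. There is then a unique $2\times2$ matrix $Z(y)$ with rows in $\mathcal V$ such that the polynomial matrix
$$R(y)=I+xZ(y)$$
satisfies $J(R/x)=0$ row by row. Our gauge transformation is $p\mapsto Rp$. Its key property is that the transformed Lax matrix $R'R^{-1}+RLR^{-1}$ is scalar at the spike.

**Lemma 3.1.** *$Z(a)+L(a)=\kappa I$ for some scalar $\kappa$.*

*Proof.* Take a constant row $\alpha$ and let $q=\alpha R/x$. This row satisfies (3.2) and $J(q)=0$. Put
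$$(p_0,p_1,p_2)=(\psi,\psi_+,-\psi_-),\qquad\xi_l=qp_l\rho,$$
so that $\xi_0+\xi_1+\xi_2=0$. In the upper ($+$) and lower ($-$) half-planes, let $\chi_l^\pm$ be the primitive of $\xi_l$ that vanishes at $\infty e^{\pm\pi il/3}$.

The conditions $J_r(q)=\dots=J_0(q)=0$ say that the expansion of $\chi_0^\pm$ at each $w_j$ has no constant term, and that $\chi_0^\pm(-\infty)=0$. These expansions therefore contain only odd powers of $(y-w_j)^{1/2}$, and $\chi_0^+=(-1)^j\chi_0^-$ on $(w_j,w_{j+1})$.

The sums $\chi_0^\pm+\chi_1^\pm+\chi_2^\pm$ are constants. Evaluating them to the left of $w_1$, we see that they differ by $4\pi iJ_*(q)=0$. Call their common value $k$.

In each half-plane set $\eta_{jl}=\chi_j\xi_l-\chi_l\xi_j$. Then
$$\eta_{01}-\eta_{12}=k\xi_1,\qquad\eta_{12}-\eta_{20}=k\xi_2.$$
Consider $\eta_{01},\eta_{12},\eta_{20}$ in the sectors where $|\arg y|$ lies in $[0,\frac\pi3]$, $[\frac\pi3,\frac{2\pi}3]$, $[\frac{2\pi}3,\pi]$, respectively. By (2.1) the exponentials cancel there, and each primitive gains a factor $y^{-2}$. By (3.2), each function is $O(y^{-1}y^{n-1}y^{-2}y^{-r})=O(y^{-2})$ in its sector.

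Fix $y_0<w_1$. Rotating the ray of integration through the three sectors gives
$$\int_{-\infty}^{y_0}\eta_{20}^\pm\,dy+\int_{y_0}^{+\infty}\eta_{01}^\pm\,dy=-k\big(k-\chi_0(y_0)\big).\tag{3.4}$$
The right side is the same for both signs.

Take the paths along $\mathbb R$, with semicircles of radius $\varepsilon$ about the $w_j$, and subtract the two identities. On $(w_j,w_{j+1})$ the integrands differ by $-d_j\xi_0^+$, where $d_j=\chi_1^+-(-1)^j\chi_1^-$ is constant. For $j=0$ this holds on both sides of $y_0$, because $\chi_2^+-\chi_2^-=-d_0$ there. So the straight pieces contribute only odd powers of $\varepsilon^{1/2}$.

The term of order $\varepsilon^0$ now shows that the coefficients of $(y-w_j)^{-1}$ in $\eta_{01}$, which do not depend on the sign, sum to zero. For $j\ne i$ they vanish. Near $a$ we have
$$\xi_l=Cx^{-3/2}\big(\alpha+x\alpha_1+O(x^2)\big)p_l(a),\qquad\alpha_1=\alpha\big(Z(a)+L(a)\big)+C'\alpha,$$
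with $C\neq0$. The coefficient of $x^{-1}$ in $\eta_{01}$ is thus $-4C^2\det\binom{\alpha}{\alpha_1}\det(p_0,p_1)$. Since $\det(p_0,p_1)=-1$, every row $\alpha$ is an eigenvector of $Z(a)+L(a)$. ∎

Introduce the operator
$$\mathcal M_i=\partial_t+2\partial_i^2+\sum_{j\ne i}\frac{\partial_i-\partial_j}{w_i-w_j}.$$
Since $\partial_j\rho=\rho/(2(y-w_j))$, we have $\partial_iJ(q_k)=\frac12J(q_k/x)$ and
$$\mathcal M_iJ(q_k)=J\Big(\nabla_tq_k+\frac{3q_k}{2x^2}+\sum_{j\ne i}\frac{q_k}{2x(y-w_j)}\Big)=J\Big(\nabla_tq_k+\frac{\nabla_yq_k}x\Big).$$
The last step is (3.3) applied to $q_k/x$.

The poles can now be removed by subtracting multiples of the rows of $R/x$. This gives $\partial_i\Pi=\frac12\Pi T$ and $\mathcal M_i\Pi=\Pi P$, where $T$ and $P$ are the matrices of the linear maps
$$Tq=\frac{q-q(a)}x-q(a)Z,\qquad Pq_k=\Big[\nabla_tq_k+\frac{\nabla_yq_k-(\nabla_yq_k)(a)}x\Big]-(\nabla_yq_k)(a)Z.$$

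The map $q\mapsto(q-q(a))/x$ preserves $\mathcal V$ and is nilpotent. By (3.1) and the identity $\varphi'(y)/x-y/2=a/2+\varphi'(a)/x$, the square bracket lies in $\mathcal V$. It equals $-\frac a2q_k$ plus a combination of $q_0,\dots,q_{k-1}$. The remaining terms factor through $\mathbb C^2$. Hence, with $Z,Z',L$ evaluated at $a$,
$$\operatorname{tr}T=-\operatorname{tr}Z,\qquad\operatorname{tr}T^2=\operatorname{tr}(Z^2-2Z'),\qquad\operatorname{tr}P=-\frac{na}2-\operatorname{tr}(Z'+ZL).$$
Differentiating $\log\det\Pi$, we get
$$\frac{\mathcal M_i\sqrt W}{\sqrt W}=\frac12\operatorname{tr}P-\frac14\operatorname{tr}T^2+\frac18(\operatorname{tr}T)^2=-\frac{na}4-\frac12\operatorname{tr}ZL-\frac14\operatorname{tr}Z^2+\frac18(\operatorname{tr}Z)^2.$$
When we substitute $Z=\kappa I-L$ from Lemma 3.1, the unknown $\kappa$ cancels:
$$\frac{\mathcal M_i\sqrt W}{\sqrt W}=-\frac{na}4+\frac{\varphi'(a)^2+\omega}2.$$

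Finally, $\Theta=\frac12\sum_j\varphi(w_j)+\frac12\log F_2(t)$ satisfies $\mathcal M_i\Theta=\frac{na}4-\frac\omega2$. Therefore
$$\big(\mathcal M_i-2\varphi'(a)\partial_i\big)\big(e^\Theta\sqrt W\big)=e^\Theta\Big(\mathcal M_i\sqrt W+\big(\mathcal M_i\Theta-\tfrac12\varphi'(a)^2\big)\sqrt W\Big)=0.$$
We have proved the following proposition.

**Proposition 3.2.** *Let $D$ be the right side of (1.3), and let $\mathcal E_i=\mathcal M_i+(t-w_i^2)\partial_i$. Wherever $D\ne0$, we have $\mathcal E_i\sqrt D=0$ for every $i$. The sum of these equations is (1.1) with $\beta=1$.*

## 4. The gauge transformation for $\beta=4$

Every solution of (1.2) satisfies $(I+(y-z)L(y,z))p(z)=p(y)+O((y-z)^2)$. Hence $A(y,z)$ is entire. For the same reason, the numerator in the definition of $c_{kl}$, which lies in $y^2z^2\mathbb C[[y^{-1},z^{-1}]]$, is divisible by $(y-z)^2$. So the $c_{kl}$ are well defined.

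Attach an arbitrary solution of (1.2) to each of the variables $x,y,z,\dots$, and denote these solutions by $p(x),p(y),p(z),\dots$. The adjugate of $K(y,z)$ is $K(z,y)$, so
$$S(y,z)=\det\big(p(y),K(y,z)p(z)\big)$$
is antisymmetric.

Apply the gauge transformation $p\mapsto e^{-\mu\sigma_1}p$, keeping the letters $p,L,K$ for the transformed objects. It preserves $S$ and turns $\ell p$ into the second component $p^2$. Since $B+\frac u2\sigma_1=-\frac12L'$, the Lax pair and its compatibility condition become
$$p_y=Lp,\qquad p_t=-\tfrac12L'p,\qquad L_t=-\tfrac12L''+\tfrac12[L,L'].\tag{4.1}$$
The matrix $\frac12(LL''+L''L-L'^2)$ is scalar and independent of $y$. Call it $\gamma I$.

Single out the variable $x$ and put
$$\delta f=f_t+\sum_y\partial_y\Big(\frac f{y-x}\Big),\qquad\mathcal D=\partial_x^2+2\delta-\varphi'(x)^2-\omega.$$
The sum runs over the variables of $f$ other than $x$ and $t$. Thus $\delta$ obeys the Leibniz rule on products whose factors share none of these variables.

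**Lemma 4.1.** *We have $\mathcal Dp(x)=0$. With $v(y)=K(x,y)p(y)$, we also have*
$$\delta p(y)=-v(y),\qquad\mathcal DS(x,y)=\gamma\det(p(x),p(y)),$$
$$\delta S(y,z)=-\det(v(y),v(z))+\tfrac\gamma2\det(p(y),p(z)).$$

*Proof.* Let $\eta=y-x$, $L=L(y)$ and $K=K(x,y)=\eta^{-2}-L\eta^{-1}+\frac12L'$. The first two identities are immediate from (4.1). They give
$$\mathcal DS(x,y)=\det\Big(p(x),\big[K_{xx}-2L(x)K_x+2(K_t+K_y/\eta-K^2)\big]p(y)\Big).$$
By (4.1) and $L(x)=L-\eta L'+\frac12\eta^2L''$, the three terms in the bracket are
$$6\eta^{-4}-2L\eta^{-3},$$
$$-4L\eta^{-3}+(2L^2+4L')\eta^{-2}-2(L'L+L'')\eta^{-1}+L''L,$$
$$-6\eta^{-4}+6L\eta^{-3}-(2L^2+4L')\eta^{-2}+2(L'L+L'')\eta^{-1}+\tfrac12[L,L'']-\tfrac12L'^2.$$
Their sum is $\gamma I$.

The last identity amounts to $E=\frac\gamma2I$, where
$$E=\Big(\partial_t+\frac{\partial_y}{y-x}+\frac{\partial_z}{z-x}\Big)K(y,z)-K(y,x)K(y,z)-K(y,z)K(x,z)+K(y,x)K(x,z).$$
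This is a rational function of $y$. It is regular at $y=x$, because $K(y,x)(K(x,z)-K(y,z))=-K_y(y,z)/\eta+O(1)$. At $y=z$ the higher order poles cancel, and the residue is $L_t+\frac12L''-\frac12[L,L']=0$. So $E$ equals its limit as $y\to\infty$, which is
$$\tfrac14[L(z),L'']+\frac{L''}{2(z-x)}-\tfrac14L'(x)L'(z)-\tfrac12(z-x)L''K(x,z).$$
Expanding in powers of $z-x$, we find that this is $\frac\gamma2I$. ∎

Let $\mathcal Z$ be the Pfaffian of the matrix $S$ on an odd number of variables $x,y_1,\dots,y_{2k}$, bordered by the column of second components $p^2$. With anticommuting symbols $\theta_j$, put
$$\mathsf p^\nu=\sum_jp^\nu(y_j)\theta_j,\qquad\mathsf v^\nu=\sum_jv^\nu(y_j)\theta_j,\qquad\Omega=\sum_{j<l}S(y_j,y_l)\theta_j\theta_l,$$
where superscripts denote components. Also put $\Sigma=p^1(x)\mathsf v^2-p^2(x)\mathsf v^1$. Then $\mathcal Z$ is the top coefficient of $(p^2(x)+\Sigma\mathsf p^2)e^\Omega$. Lemma 4.1 gives
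$$2\delta\Omega=-2\mathsf v^1\mathsf v^2+\gamma\mathsf p^1\mathsf p^2,\qquad\mathcal D(\Sigma\mathsf p^2)=-2p^2(x)\,\delta\Omega,\qquad\Sigma\mathsf p^2\,\delta\Omega=0.$$
Hence $\mathcal D\mathcal Z=0$. This identity is algebraic, so it holds for formal solutions too.

Now take $2r-1$ variables. Attach $\psi$ to $w_1,\dots,w_r$, attach $e^\varphi Y_+$ to $z_1,\dots,z_{r-1}$, and let $x=w_i$. The series $e^{-\sum\varphi(z_l)}\mathcal Z$ is antisymmetric in the variables $1/z_l$. It therefore has no terms of total degree lower than that of $\prod_lz_l^{1-l}$. The coefficient of this monomial is $\pm2^{1-r}$ times the Pfaffian in (1.4).

After conjugation by $e^{\varphi(z_l)}$, the variable $z_l$ contributes to $\mathcal D$ the operator
$$-z_l+\frac{2\varphi'(z_l)}{z_l-w_i}+2\partial_{z_l}\circ\frac1{z_l-w_i}.$$
This is $w_i$ plus terms that raise the degree in $1/z_l$. So the Pfaffian in (1.4) is annihilated by
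$$\partial_i^2+2\partial_t-\varphi'(w_i)^2-\omega+(r-1)w_i+2\sum_{j\ne i}\partial_j\circ\frac1{w_j-w_i}.$$

Conjugate this operator by the prefactor in (1.4), and write $w_{ij}=w_i-w_j$. The terms of order zero cancel, by $(\log F_2)_t=-\omega$ and the identities
$$\frac{2(\varphi'(w_i)-\varphi'(w_j))}{w_{ij}}=w_i+w_j,\qquad\frac1{w_{ij}w_{jk}}+\frac1{w_{ik}w_{kj}}=\frac1{w_{ij}w_{ik}}.$$
What remains is the following equation.

**Proposition 4.2.** *The right side $G$ of (1.4) satisfies, for every $i$,*
$$\Big(2\partial_t+\partial_i^2+(t-w_i^2)\partial_i+2\sum_{j\ne i}\frac{\partial_i-\partial_j}{w_i-w_j}\Big)G=0.$$
*Consequently $G(2^{2/3}t,2^{1/3}w)$ solves (1.1) with $\beta=4$.*

## 5. The boundary conditions

The uniqueness theorem of [6] requires a bounded solution. Boundedness is delicate near $w_1=-\sqrt t$, as Li [14] observed for $\beta=6$. We show that polynomial bounds suffice.

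**Proposition 5.1.** *Let $\beta\in\{1,4\}$ and $t_*\ge-\infty$. Let $G$ be a smooth complex-valued solution of (1.1) on $(t_*,\infty)\times\mathcal W$. Suppose that, for every $t_0>t_*$:*

*(a) $G\lesssim1$;*

*(b) $G\lesssim e^{-c|w_1|^3}$ when $w_1\le-\frac54s$;*

*(c) $G\to1$ as $t\to+\infty$, uniformly for $w_1\ge-\frac34s$ and $w_r\le t$.*

*Then $G=F_\beta(t;w)$.*

*Proof.* Let $X(t)$ be the diffusion of Theorem 1.1, started from $w$ at time $t_0$, and let $\tau$ be its explosion time. We first prove three estimates for large $t_1$.

*Step 1: the top particle.* Since $(e^a-e^b)/(a-b)\le(e^a+e^b)/2$,
$$\mathcal A\sum_ie^{w_i}\le\sum_i(r+1+t-w_i^2)e^{w_i}\le Cs^2e^s.$$
Optional stopping gives
$$\mathbb P\Big(\sup_{t\le t_1,\,t<\tau}X_r(t)\ge a\Big)\le Ct_1^2e^{\sqrt{t_1}-a}.\tag{5.1}$$

*Step 2: the unstable point.* Let $g(t,y)=\exp(-\sqrt{h^2+\varepsilon^2})$, where $h=y+\sqrt t$. For $t\ge1$ we have $g_t\le g$ and $g''\le g$. For $|h|\le\varepsilon$ we have $g''\le(1-\frac1{3\varepsilon})g$.

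A divided difference $(g'(y)-g'(z))/(y-z)$ is at most $g(y)+g(z)$. Indeed, it is negative if $-\sqrt t$ lies between $y$ and $z$, and otherwise $g$ is monotone between them. The drift term is
$$(t-y^2)g'=-\frac{h^2(2\sqrt t-h)}{\sqrt{h^2+\varepsilon^2}}\,g.$$
For $h\le\sqrt t$ it is nonpositive, and it is at most $-\frac12\varepsilon\sqrt t\,g$ if also $|h|\ge\varepsilon$. For $h\ge\sqrt t$, both $g$ and the drift term are $O(e^{-\sqrt t/2})$.

Choosing $\varepsilon$ small and then $t$ large, we obtain
$$(\partial_t+\mathcal A/r)\sum_ig(t,w_i)\le-\sum_ig(t,w_i)+Ce^{-\sqrt t/2}.$$
By Itô's formula and Fatou's lemma, $\mathbb E[g(t_1,X_1(t_1));\tau>t_1]\le Ce^{-\sqrt{t_1}/2}$. Hence
$$\mathbb P\big(\tau>t_1,\ |X_1(t_1)+\sqrt{t_1}|\le\tfrac14\sqrt{t_1}\big)\le Ce^{-\sqrt{t_1}/4}.\tag{5.2}$$

*Step 3: below the unstable point.* Suppose $X_1(t_1)\le-\frac54\sqrt{t_1}$. With conditional probability $c>0$, the noise of $X_1$ accumulated since $t_1$ stays in $[-1,1]$ for a unit of time. The other particles push $X_1$ downwards. So, on this event, the function $f$ obtained by subtracting the noise from $X_1$ satisfies
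$$r\,\frac{df}{dt}\le t_1+1-(f+1)^2\le-f^2/4,$$
and it explodes before time $t_1+1$. Thus
$$\mathbb P\big(\tau>t_1,\ X_1(t_1)\le-\tfrac54\sqrt{t_1}\big)\le c^{-1}\mathbb P(t_1<\tau\le t_1+1)\to0.\tag{5.3}$$

*Step 4: the martingale.* The process $G(t,X(t))$ is a local martingale before $\tau$. By (a) and (b), it is bounded by $C(1+|t|+\max(X_r,0))^C$ and tends to $0$ at an explosion. By (5.1) and dominated convergence,
$$G(t_0,w)=\mathbb E\big[G(t_1,X(t_1));\ \tau>t_1\big].$$
Let $t_1\to\infty$. The event $X_r(t_1)>t_1$ contributes $o(1)$ by (5.1). Off this event, the event in (5.2) contributes $o(1)$ by (a), and the event in (5.3) contributes $o(1)$ by (b). All three events have probability $o(1)$, and (c) applies on the rest. Therefore $G(t_0,w)=\mathbb P(\tau=\infty)$. ∎

## 6. The real spiked law. The proof of Theorem 1.2

Since $q_k=(0,y^k)$ when $u=u_t=0$, we have $q_k-(0,y^k)\lesssim e^{-2\Lambda}$. So, in the discs of Proposition 2.1,
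$$q_k\psi\lesssim m(y),\qquad q_k\psi-y^ke^{-\varphi}\lesssim e^{-c\Lambda}m(y)\quad\text{if }y\ge-\tfrac78s.\tag{6.1}$$

We expand $W$ along its first row. Each complementary minor has the form
$$\int\det\big[(q_k\psi)(y_j)\big]\prod_{j=0}^r|\rho(y_j)|\,dy_j\tag{6.2}$$
over the region $y_0<w_1<y_1<\dots<w_r<y_r$. On this region consider the measure
$$d\nu=\prod_{j<l}(y_l-y_j)\prod_j|\rho(y_j)|\,dy_j.$$
By the Dixon–Anderson change of variables [10, Chapter 4], $2^{-r}\nu$ is the image of Lebesgue measure on $(g,h)\in\mathbb R_+^r\times\mathbb R$ under the eigenvalue map of
$$\begin{pmatrix}\mathrm{diag}(w)&g\\g^T&h\end{pmatrix}.$$
Hence $\nu\{|y|\le a\}\le Ca^{r+1}$, uniformly in $w$.

Interlacing and the unimodality of $m$ give
$$\prod_{j=0}^rm(y_j)\le CM,\qquad M:=e^\Lambda\prod_im(w_i),\tag{6.3}$$
with an extra factor $e^{-c|y|^3}$ once $|y|\ge C(s+|w|)$. Apply Lemma 2.2 to the determinant in (6.2) divided by the Vandermonde product. It follows that all the minors are $\lesssim M$.

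For the first row, take $\varepsilon$ to be a small multiple of $(1+|t|+|w|)^{-2}$. Let the upper half of $\Gamma_\pm$ start at $\min(w_1,-s)-\varepsilon$, rise to height $\varepsilon$, run horizontally to $\pm s+i\varepsilon$, and continue parallel to $C_\pm$. Take the lower halves symmetric. Then $\rho\lesssim1$ on both contours.

On their common part, the integrands combine into $q_k\psi\rho\lesssim e^{-\Lambda}$. On the other parts we use (2.2). This gives $J_*(q_k)\lesssim e^{-\Lambda}$. Therefore $W\lesssim\prod_im(w_i)$, that is,
$$D\lesssim\prod_{w_i<-s}e^{2\varphi(w_i)-2\Lambda}.\tag{6.4}$$
For $t\ge1$ we have $\varphi(-as)-\Lambda=-\frac16s^3(a-1)^2(a+2)$. Thus (6.4) gives conditions (a) and (b) for any square root of $D$. For bounded $t$ they are immediate from (6.4).

For condition (c) we compare $W$ with a model determinant $W^0$. It is obtained by replacing $q_k\psi$ and $q_k\psi_-$ with $y^ke^{-\varphi}$, and $q_k\psi_+$ with $0$. In the row $J_0$ we use $\rho$ and integrate from $\infty e^{2\pi i/3}$ to $w_1$.

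**Lemma 6.1.** *$W^0=(2\pi)^{r/2}e^{-\sum_i\varphi(w_i)}$ for all $r\ge0$.*

*Proof.* Let $x=y-w_i$ and $Q=\prod_{j\ne i}(y-w_j)$. Then
$$(e^{-\varphi}\rho\,Q)'=-\frac{e^{-\varphi}\rho}{2x}\big(Q-xQ'+2x\varphi'Q\big).$$
So the model periods annihilate $1/x+Z^0$, where $Z^0$ is a polynomial of degree $r+1$ with $Z^0(w_i)=2\varphi'(w_i)$. The computation of $\operatorname{tr}T$ in Section 3 now gives $\partial_iW^0=-\varphi'(w_i)W^0$. Hence $W^0e^{\sum\varphi(w_i)}$ is independent of $w$.

Let $w_r\to\infty$. The first $r+1$ rows, multiplied by $w_r^{1/2}$, tend to the periods for rank $r-1$. The entries of the last row are asymptotic to $\sqrt{2\pi}\,e^{-\varphi(w_r)}w_r^{k-(r+1)/2}$. So each spike contributes a factor $\sqrt{2\pi}$.

For $r=0$, the first column is $\big(2^{-2/3}\mathrm{Ai},\ 2^{1/3}\pi(\mathrm{Bi}-i\mathrm{Ai})\big)^T$ evaluated at $2^{-2/3}t$. The second column is twice its $t$-derivative. The Airy Wronskian gives $W^0=1$. ∎

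Now let $t$ be large, let $w_1\ge-\frac34s$, and put $a=-\frac78s$. Take $\Gamma_-=C_-$, and let $\Gamma_+$ turn at $a$. By (2.2), the first rows of $W$ and $W^0$ differ by $\lesssim e^{-\Lambda-c\Lambda}$.

Split the row $J_0$ at $a$ in both determinants, taking the model contour along $C_-$ to $-s$ and then along $\mathbb R$. The pieces that end at $a$ are
$$\lesssim m(a)\le e^{-c\Lambda}m(\min(w_1,s)).$$
The $r\times r$ minors of the rows $J_1,\dots,J_r$ are $\lesssim M/m(\min(w_1,s))$ in both determinants. To see this, use (6.3) with $y_0=\min(w_1,s)$, and bound the measure in $y_1,\dots,y_r$ by restricting $\nu$ to $w_1-2<y_0<w_1-1$. These pieces therefore contribute $\lesssim e^{-\Lambda-c\Lambda}M$ to each determinant.

Once they are removed, every $y_j$ in (6.2) is at least $a$. By (6.1) and Lemma 2.2, the corresponding minors of $W$ and $W^0$ differ by $\lesssim e^{-c\Lambda}M$. Altogether $W-W^0\lesssim e^{-c\Lambda}e^{-\sum\varphi(w_i)}$, and Lemma 6.1 yields
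$$D-F_2(t)\lesssim e^{-c\Lambda}\qquad\text{for }w_1\ge-\tfrac34s.\tag{6.5}$$

It remains to construct a global smooth square root of $D$. By Proposition 3.2 and analyticity,
$$D\,\mathcal E_iD=(\partial_iD)^2$$
in a complex neighbourhood of $\mathbb R\times\mathcal W$. Near a generic point of a component of the zero set, write $D=f^k$ with $df\ne0$. The leading terms give $k(k-2)(\partial_if)^2=0$ on $\{f=0\}$, for all $i$. So either the component has multiplicity $2$, or it lies in a hyperplane $t=\mathrm{const}$.

Let $t_*$ be the supremum of the real $t$ for which $D(t,\cdot)\equiv0$, with $t_*=-\infty$ if there are none. By (6.5), $t_*<\infty$. At every point of the convex set $(t_*,\infty)\times\mathcal W$, the germ of $D$ is a square. Hence $D=G^2$ there, with $G$ analytic.

This $G$ solves (1.1) by Proposition 3.2 and continuity. By (6.5), its sign can be chosen so that (c) holds. Proposition 5.1 gives $D=F_1(t;w)^2$ for $t>t_*$.

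If $t_*$ were finite, continuity of $D$ and monotonicity of $F_1$ in $t$ would give $F_1(t_*;w)=0$ for all $w$. Letting all $w_i\to\infty$, we would get $F_1(t_*)=0$, whereas the Tracy–Widom function is positive [18]. Thus $t_*=-\infty$, and Theorem 1.2 is proved. ∎

## 7. The quaternion spiked law. The proof of Theorem 1.3

We return to the original gauge. The $c_{kl}$ are polynomials in $t,u,u_t,\sinh\mu,\cosh\mu$ that vanish when $u=u_t=\mu=0$. Hence $c_{kl}\lesssim e^{-2\Lambda}$.

Each $b_k$ is the product of $\psi$ with a row that is polynomial in $y$ and in the same quantities. When $u=u_t=\mu=0$, this row is $(0,f_k)$, where $f_0=1$ and
$$\sum_{k\ge1}f_k(y)z^{1-k}=\frac{yz-t}{z-y}-\frac2{(z-y)^2}.$$
In particular $f_k$ is monic of degree $k$. Proposition 2.1 gives
$$b_k(y)\lesssim m(y),\qquad b_k(y)-f_k(y)e^{-\varphi(y)}\lesssim e^{-c\Lambda}m(y)\quad\text{if }y\ge-\tfrac78s.$$

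In $(y-z)^2A(y,z)$, the products $\psi^1(y)\psi^1(z)$ and $\psi^2(y)\psi^2(z)$ have coefficients $\lesssim e^{-2\Lambda}$. The mixed products have coefficients $\lesssim1$. Proposition 2.1 and Lemma 2.2 therefore give
$$A(w_i,w_j)\lesssim e^{2\Lambda}m(w_i)m(w_j),$$
with an extra factor $e^{-c\Lambda}$ if $w_i,w_j\ge-\frac78s$. All these bounds hold in complex polydiscs of radius comparable to $(1+|t|+|w|)^{-2}$.

Every term of the Pfaffian contains equally many factors $A$ and $c_{kl}$. The terms containing none sum to $(-1)^{r(r-1)/2}\det[b_l(w_i)]$, and
$$(-1)^{r(r-1)/2}\det[f_l(w_i)]=\prod_{i<j}(w_i-w_j).$$
The Pfaffian is entire and antisymmetric in $w$, so Lemma 2.2 allows us to divide by this product. For the right side $G$ of (1.4) we obtain
$$G\lesssim\prod_{w_i<-s}e^{2\varphi(w_i)-2\Lambda},\qquad G-F_2(t)^{1/2}\lesssim e^{-c\Lambda}\quad\text{if }w_1\ge-\tfrac34s.$$
As in Section 6, these estimates imply (a)–(c) for $G$, and hence for $G(2^{2/3}t,2^{1/3}w)$. Propositions 4.2 and 5.1 complete the proof. ∎

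## 8. Open questions

We close with two problems that the present argument does not settle.

1. Find similar formulae for the $k$-th largest eigenvalue. We expect the Ablowitz–Segur solutions to appear. The diffusion then restarts from $+\infty$, so polynomial bounds in $w_r$ no longer suffice.

2. Write the square root of (1.3) as an explicit Pfaffian. For $r=1$, it would also be interesting to transform (1.3) directly into the formula of [16].
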